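\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TV}{d_{\rm TV}}
\newcommand{\KR}{d_{\rm KR}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Optimal regularity of Gaussian polynomial vectors]
{Optimal regularity of Gaussian polynomial vectors under structural constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a nondegenerate random vector in $\R^k$ whose components are polynomials of degree at most $d$ in independent Gaussian variables, of degree at most $m$ in each variable. We prove dimension-free estimates showing that its density has smoothness of order $1/(km)$, up to a logarithm. For all $k\ge2$ and $2\le m\le d-2$ this order is optimal, as are the exponents $1/(km)$ and $1/(km+1)$ in our bounds for the total variation distance through the $L^2$ and Kantorovich--Rubinstein distances. When $m$ does not divide $d-1$, we also find the exact power of the logarithm for a fixed vector.
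\end{abstract}

\maketitle

\section{Introduction}

Let $k\ge2$ and $1\le m<d$ be integers. Denote by $\mathcal P(k,m,d)$ the class of polynomial mappings
$$
f=(f_1,\ldots,f_k)\colon\R^n\to\R^k,\qquad n\in\mathbb N,
$$
whose components have total degree at most $d$ and degree at most $m$ in every single variable. Let $X$ be a standard Gaussian vector in $\R^n$. We call $f$ \emph{nondegenerate} if its Malliavin determinant $\Delta_f:=\det(\langle\nabla f_i,\nabla f_j\rangle)_{i,j\le k}$ is not identically zero. In that case $f$ is a submersion almost everywhere, so $f(X)$ has a density $\varrho_f$. Our aim is to find the true order of
$$
\omega(\varrho_f,\eps):=\sup_{|h|\le\eps}\int_{\R^k}|\varrho_f(z+h)-\varrho_f(z)|\,dz .
$$

This modulus governs the inequalities $\TV\le C\KR^{\,\theta}$ between the total variation and Kantorovich--Rubinstein distances, which go back to Nourdin and Poly \cite{NP}. For one polynomial of degree $d$ the optimal bound is $\omega\le C\eps^{1/d}$ (see \cite{Kos18}). Kosov \cite{Kos20} found that the power of $\eps$ is in fact controlled by the degree in the individual variables.

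\vskip .1in
{\it For a non-constant scalar polynomial $f$ of degree at most $d$, and of degree at most $m$ in each variable,
$$
\omega(\varrho_f,\eps)\le C(m,d)(\eps/a)^{1/m}\bigl[1+|\ln(\eps/a)|^{d-m}\bigr],
$$
where $a$ is the largest modulus of a coefficient of top degree.}
\vskip .1in

See \cite{Kos25} and \cite{AFY} for related scalar results on other product measures.

For vectors of degree $d$, Nourdin, Nualart and Poly \cite{NNP} obtained every $\theta<\frac1{(k+1)(4k(d-1)+3)+1}$. The range was extended to $\theta<\frac1{4k(d-1)+1}$ in \cite{BKZ} and to $\theta<\frac1{2k(d-1)+1}$ in \cite{KZ1}. The best result known to us is the following theorem of Kosov and Zhukova \cite{KZ2}, which holds for all log-concave measures.

\vskip .1in
{\it For nondegenerate mappings of degree at most $d$ with values in $\R^k$,
\begin{equation}\label{KZ}
\omega(\varrho_f,\eps)\le C\eps^{\frac1{k(d-1)+1}},\qquad \TV\le C\KR^{\frac1{k(d-1)+2}},
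\end{equation}
where $C$ depends on $k$, $d$, the variances and a nondegeneracy parameter, but not on $n$.}
\vskip .1in

It is pointed out in \cite{KZ1} that the known obstructions to such inequalities were all scalar, and that no candidate for the sharp exponent was available for vectors. We determine the sharp exponents for the classes $\mathcal P(k,m,d)$ with $2\le m\le d-2$, in every dimension $k$. They do not depend on the total degree.

Throughout,
$$
M:=km,\qquad
\Phi_p(t):=\begin{cases}t^{1/M}\bigl(1+\ln(1/t)\bigr)^p,&0<t\le1,\\ 1,&t\ge1,\end{cases}
\qquad p=0,1,\ldots,
$$
and $\Phi_p(0):=0$. Put $b[f]:=\max_j(\operatorname{Var}f_j(X))^{1/2}$. For each nonzero $k\times k$ minor of the Jacobian matrix $f'$, take the largest modulus of a coefficient of its top-degree part. Let $a[f]$ be the maximum of these numbers.

\begin{theorem}\label{T1}
Let $f\in\mathcal P(k,m,d)$ be nondegenerate, let $g\colon\R^n\to\R^k$ be any polynomial mapping of degree at most $d$, and suppose that $\E|f(X)-g(X)|^2\le\eps^2$.

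{\rm(i)} With $p=k(d-1-m)+1$, one has
$$
\TV(f(X),g(X))\le C(k,m,d)\,\Phi_p\Bigl(\frac{b[f]^{k-1}\eps}{a[f]}\Bigr).
$$

{\rm(ii)} Suppose that the variables are divided into $N$ blocks of arbitrary sizes, and that $f$ has total degree at most $m$ in the variables of each block. Then
$$
\TV(f(X),g(X))\le C(k,m,d,N)\,\Phi_{N-1}\Bigl(\frac{b[f]^{k-1}\eps}{(\E\Delta_f(X))^{1/2}}\Bigr).
$$

In particular, the same bounds hold for $\omega(\varrho_f,\eps)$.
\end{theorem}

Part (i) is normalized as in \cite{Kos20}. Part (ii) is normalized as in \cite{NNP} and \cite{BKZ}, so it remains useful when all coefficients are small. For example, for decoupled chaoses of any order it gives smoothness $1/k$, up to a logarithm.

The second theorem gives the exact order of the modulus.

\begin{theorem}\label{T2}
Let $q:=\lfloor(d-1)/m\rfloor$.

{\rm(i)} If $m\ge2$, then every nondegenerate $f\in\mathcal P(k,m,d)$ satisfies
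$$
\omega(\varrho_f,\eps)=O\bigl(\eps^{1/(km)}|\ln\eps|^{q-1}\bigr),\qquad\eps\to0 .
$$

{\rm(ii)} Let $m\ge2$. Assume either that $m$ does not divide $d-1$, or that $k\le d$ and $m\ge\min\{k,3\}$. Then there is a nondegenerate $f\in\mathcal P(k,m,d)$ with
$$
\omega(\varrho_f,\eps)\asymp\eps^{1/(km)}|\ln\eps|^{q-1},\qquad\eps\to0 .
$$

{\rm(iii)} If $k=2$ or $k\ge6$, there is a nondegenerate $f\in\mathcal P(k,1,4)$ with $\omega(\varrho_f,\eps)\ge c\,\eps^{1/k}$ for some $c>0$ and all small $\eps$.
\end{theorem}

Taking $d=m+2$ in (ii), we see that the power $1/(km)$ is optimal for all $k\ge2$ and $2\le m\le d-2$. In Section \ref{S5} we deduce that the optimal Kantorovich--Rubinstein exponent in this range is $1/(km+1)$. The extremal mappings also show that the factor $k$ in \eqref{KZ} is necessary. For $d\ge4$ the smoothness there cannot exceed $1/(k(d-2))$, and if in addition $k\le d$ it cannot exceed $1/(k(d-1))$.

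Some boundary cases are not settled here. We do not decide whether \eqref{KZ} is exactly sharp when there is no structural constraint. For $m=1$ and $m=d-1$, optimality of the power is proved only in the cases covered by Theorem \ref{T2}. The logarithmic factors in the uniform bounds of Theorem \ref{T1} are not claimed to be optimal.

\section{Definitions, notation, and auxiliary results}

For random vectors $U,V$ in $\R^k$ we put
\begin{align*}
\TV(U,V)&:=\sup\{\E[\varphi(U)-\varphi(V)]\colon\|\varphi\|_\infty\le1\},\\
\KR(U,V)&:=\sup\{\E[\varphi(U)-\varphi(V)]\colon\|\varphi\|_\infty\le1,\ \|\nabla\varphi\|_\infty\le1\},
\end{align*}
where $\varphi$ runs over smooth functions with bounded derivatives. Thus
$\omega(\varrho_f,\eps)=\sup_{|h|\le\eps}\TV(f(X),f(X)+h)$. The triangle inequality gives
\begin{equation}\label{sub}
\omega(\varrho,u\eps)\le(1+u)\,\omega(\varrho,\eps),\qquad u>0 .
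\end{equation}

We extend the scale $\Phi_p$ by setting $\Phi_{-1}(t):=\min\{1,t^\beta\}$, where $\beta:=1/(M-\frac12)$. Note that $1/M<\beta<1/(M-1)$. The functions $\Phi_p$ are bounded and increase with $p$. For $p\ge0$ one has $\Phi_p(ut)\le u^{1/M}\Phi_p(t)$ if $u\ge1$, and $\Phi_p(ut)\le\Phi_p(u)\Phi_p(t)$ if $u,t\le1$. Hence
\begin{equation}\label{Phi}
\Phi_p(ut)\le C(p,M)\max\{1,u\}^\beta\,\Phi_p(t),\qquad u,t>0,\quad p\ge-1 .
\end{equation}

A \emph{vector polynomial} is a polynomial mapping $P$ with values in a Euclidean space of any finite dimension. We write $\|P\|:=(\E|P(X)|^2)^{1/2}$. If a block $B_\nu$ of variables is specified, $\|P\|_\nu$ denotes the same norm taken over that block only. It is a function of the remaining variables. Expanding in normalized Hermite polynomials of the variables of $B_\nu$, we get
\begin{equation}\label{herm}
\|P\|_\nu=|\widetilde P|,\qquad\|\widetilde P\|=\|P\|,
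\end{equation}
where $\widetilde P$ is a vector polynomial in the remaining variables whose total and partial degrees do not exceed those of $P$.

We use three known facts.

\emph{Equivalence of moments.} For $0<s<\infty$, the quantity $(\E|P(X)|^s)^{1/s}$ is comparable with $\|P\|$, with constants depending only on $s$ and $\deg P$. This is the scalar result (see \cite[Chapter 5]{Gaus} or \cite{CW}) applied to $|P|^2$.

\emph{The Remez inequality.} For a nonzero polynomial $P$ of degree at most $r$ on an interval $I$,
$$
|\{s\in I\colon|P(s)|\le\lambda\}|\le4|I|\bigl(\lambda/\max_I|P|\bigr)^{1/r}.
$$
It extends to vector polynomials by taking a scalar product with a suitable unit vector.

\emph{Localization} \cite[Theorem 2.7]{KLS}. Let $g_1,\ldots,g_4$ be nonnegative continuous functions on $\R^n$. If
$$
\int g_1\,d\mu\int g_2\,d\mu\le\int g_3\,d\mu\int g_4\,d\mu
$$
for every measure $\mu$ on a segment with density of the form $e^{\gamma s}$, then the same holds for every measure with a compactly supported log-concave density. By exhaustion it then holds for the Gaussian measure.

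The next lemma is a variant of the Carbery--Wright inequality \cite{CW}, which is the case of a constant $Q$. The point is that the degree of $Q$ does not affect the exponent.

\begin{lemma}\label{L1}
Let $P\not\equiv0$ and $Q$ be vector polynomials with $\deg P\le r$ and $\deg Q\le L$, where $r,L\ge1$. Then
$$
\PP\bigl(|P(X)|\le|Q(X)|\bigr)\le C(r,L)\bigl(\|Q\|/\|P\|\bigr)^{1/r}.
$$
\end{lemma}

\begin{proof}
After adding an arbitrarily small constant component to $Q$, we may assume that $|Q|>0$. Take a continuous $\chi$ on $[0,\infty)$ with $1_{[0,1]}\le\chi\le1_{[0,2]}$. By the equivalence of moments it suffices to prove
\begin{equation}\label{four}
\int\chi\Bigl(\frac{|P|}{|Q|}\Bigr)d\mu\int|P|^{1/r}d\mu\le C\int|Q|^{1/r}d\mu\int1\,d\mu
\end{equation}
for the Gaussian measure. By localization we may instead take a probability measure $\mu$ with an exponential density on a segment. After an affine change of the parameter, the segment is $[0,T]$ and the density is proportional to $e^{-\gamma s}$, where either $T=1$ and $0\le\gamma\le1$, or $T\ge1$ and $\gamma=1$. So the density is at most $Ce^{-s}$, and it is at least $c>0$ on $[0,1]$.

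Let $P_*$ and $Q_*$ be the maxima of $|P|$ and $|Q|$ on $[0,1]$. We may assume that $P_*>0$. The Remez inequality gives $|P(s)|\le C(1+s)^rP_*$ and $|Q(s)|\le C(1+s)^LQ_*$. It also shows that $|Q|\ge8^{-L}Q_*$ on at least half of $[0,1]$. Thus
$$
\int|P|^{1/r}d\mu\le CP_*^{1/r},\qquad\int|Q|^{1/r}d\mu\ge cQ_*^{1/r}.
$$
Applying the same inequality on the intervals $[0,j]$, we obtain
$$
\mu(|P|\le2|Q|)\le C\sum_{j\ge1}e^{-j}j\,(j^LQ_*/P_*)^{1/r}\le C(Q_*/P_*)^{1/r}.
$$
This proves \eqref{four}.
\end{proof}

\begin{lemma}\label{L2}
Let $p\ge-1$, and let $P\not\equiv0$ and $Q$ be vector polynomials with $\deg P\le M$ and $\deg Q\le L$. Then
$$
\E\,\Phi_p\Bigl(\frac{|Q(X)|}{|P(X)|}\Bigr)\le C(p,M,L)\,\Phi_{p+1}\Bigl(\frac{\|Q\|}{\|P\|}\Bigr).
$$
If $\deg P<M$, one can replace $\Phi_{p+1}$ by $\Phi_p$.
\end{lemma}

\begin{proof}
Assume that $t:=\|Q\|/\|P\|>0$ and write $|Q(X)|/|P(X)|=t\xi$. If $\deg P\le r$, Lemma \ref{L1} gives $\PP(\xi\ge u)\le Cu^{-1/r}$. For $r=M-1$ this implies $\E\max\{1,\xi\}^\beta\le C$, and the second assertion follows from \eqref{Phi}.

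Now let $r=M$. The case $t\ge1$ is trivial, since $\Phi_p$ is bounded. For $t<1$, a dyadic decomposition of the range of $\xi$ gives
$$
\E\Phi_p(t\xi)\le Ct^{1/M}+C\sum_{0\le j\le\log_2(1/t)}2^{-j/M}\Phi_p(2^jt).
$$
If $p\ge0$, each term of the sum is at most $\Phi_p(t)$, so the sum is at most $C\Phi_{p+1}(t)$. If $p=-1$, the sum equals $t^{1/M}\sum_j(2^jt)^{\beta-1/M}\le C\Phi_0(t)$.
\end{proof}

\section{Proof of Theorem \ref{T1}}

Let the variables be divided into blocks $B_\nu$, which may be singletons. Fix a sequence $\tau=(\nu_1,\ldots,\nu_k)$ of block indices, with repetitions allowed. Consider the vector polynomial
$$
\Omega=\Omega_\tau:=\bigl(\det(\partial_{i_1}f,\ldots,\partial_{i_k}f)\bigr)_{i_1\in B_{\nu_1},\ldots,\,i_k\in B_{\nu_k}} .
$$
Its total degree is at most $D:=k(d-1)$.

The following proposition reduces the problem to the behaviour of $\Omega$ in one block at a time. As in \cite{NNP} and \cite{BKZ}, we integrate by parts away from the zeros of a determinant. We do so along the Gaussian rotations $X\cos\theta+Y\sin\theta$, which Kane \cite{Kane} used to count sign changes of polynomials. Along such circles the classical van der Corput argument with intervals of monotonicity applies, so the cutoff need not be differentiated.

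\begin{proposition}\label{P1}
Let $f,h\colon\R^n\to\R^k$ be polynomial mappings of degree at most $d$ with $b[f]\le1$, $\|h\|\le1$ and $\Omega\not\equiv0$. For $\nu\in\tau$, let $r_\nu\in\{1,\ldots,D\}$ be an upper bound for the degree of $\Omega$ in the block $B_\nu$. Then there is a vector polynomial $Q$, whose degree and norm are at most $C(k,d)$, such that for all $\eps\in(0,1]$
$$
\TV\bigl(f(X),f(X)+\eps h(X)\bigr)\le C(k,d)\sum_{\nu\in\tau}\E\min\bigl\{1,\eta_\nu^{1/(r_\nu+1)}\bigr\},
\qquad\eta_\nu:=\frac{\eps\|Q\|_\nu}{\|\Omega\|_\nu}.
$$
\end{proposition}

\begin{proof}
All constants in this proof depend only on $k$ and $d$.

\emph{Step 1: Cramer's rule.} For $l\le2k$ and $i\le k$, let $Y_{li}$ be a standard Gaussian vector in the coordinate subspace of the block $B_{\nu_i}$. These vectors are independent of each other and of $X$, and $Y$ denotes their collection. For $t\in[0,1]$ put $f_t:=f+th$ and
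$$
J_l(t):=\det\bigl(f_t'(X)Y_{l1},\ldots,f_t'(X)Y_{lk}\bigr),\qquad J(t):=(J_l(t))_{l\le2k}.
$$
Let $A_{li}(t)$ be the same determinant with the $i$-th column replaced by $h(X)$. Where $J(t)\ne0$, Cramer's rule gives
\begin{equation}\label{cramer}
h(X)=\sum_{l,i}v_{li}(t)\,f_t'(X)Y_{li},\qquad v_{li}(t):=\frac{J_l(t)A_{li}(t)}{|J(t)|^2}.
\end{equation}

The functions $J_l$ and $A_{li}$ are polynomials in $t$ of degree at most $k$. List all their coefficients together with the constant $1$, and multiply this list by $\sqrt{k+1}$. We obtain a vector polynomial $W=W(X,Y)$ of bounded degree such that
$$
|W|\ge1,\qquad|A_{li}(t)|\le|W|,\qquad|J(t)-J(0)|\le t|W|.
$$
The Hermite expansion gives $\E|\nabla f_j(X)|^2\le d\operatorname{Var}f_j(X)$, and likewise for $h_j$. So $h(X)$, $f'(X)Y_{li}$ and $h'(X)Y_{li}$ have bounded $L^2$ norms. H\"older's inequality and the equivalence of moments now yield $\E|W|^2\le C$. Using \eqref{herm}, we choose $Q$ with $|Q(X)|^2=\E_Y|W|^2$.

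\emph{Step 2: the cutoff.} For $\nu\in\tau$ define
$$
\lambda_\nu:=\bigl(\|\Omega\|_\nu\,(\eps\|Q\|_\nu)^{r_\nu}\bigr)^{1/(r_\nu+1)},\qquad
G_\nu:=\bigl\{\eta_\nu<1,\ \ |J(0)|>\lambda_\nu>2\eps|W|\bigr\},
$$
and let $G:=\bigcap_{\nu\in\tau}G_\nu$. The functions $\|\Omega\|_\nu^2$, $\|Q\|_\nu^2$ and $\lambda_\nu^{2r_\nu+2}$ are polynomials. Hence $G$ is given by at most $3k$ strict polynomial inequalities of bounded degree in $(X,Y)$. Almost surely,
\begin{equation}\label{balance}
\Bigl(\frac{\lambda_\nu}{\|\Omega\|_\nu}\Bigr)^{1/r_\nu}=\frac{\eps\|Q\|_\nu}{\lambda_\nu}=\eta_\nu^{1/(r_\nu+1)}.
\end{equation}

Let $\E_\nu$ and $\PP_\nu$ denote integration over $Y$ and over the coordinates of $X$ in $B_\nu$. The quantities $\lambda_\nu$ and $\eta_\nu$ do not depend on these variables. Given $X$, the variables $J_l(0)$, $l\le2k$, are independent polynomials of degree at most $k$ in $Y$, and $\E_YJ_l(0)^2=|\Omega(X)|^2$. By Lemma \ref{L1},
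$$
\PP_Y(|J(0)|\le\lambda_\nu)\le C\min\bigl\{1,\lambda_\nu^2/|\Omega(X)|^2\bigr\}.
$$
A second application of that lemma, now in the block $B_\nu$, gives
$$
\PP_\nu(|J(0)|\le\lambda_\nu)\le C\int_0^1\PP_\nu\bigl(|\Omega(X)|\le\lambda_\nu u^{-1/2}\bigr)du
\le C\Bigl(\frac{\lambda_\nu}{\|\Omega\|_\nu}\Bigr)^{1/r_\nu}.
$$
By Markov's inequality, $\PP_\nu(2\eps|W|\ge\lambda_\nu)\le2\eps\|Q\|_\nu/\lambda_\nu$. In view of \eqref{balance},
\begin{equation}\label{bad}
1-\PP(G)\le C\sum_{\nu\in\tau}\E\min\bigl\{1,\eta_\nu^{1/(r_\nu+1)}\bigr\}.
\end{equation}
On $G$ we have $|J(t)|\ge\lambda_\nu/2$ for all $t\in[0,\eps]$ and $\nu\in\tau$. Therefore
\begin{equation}\label{vbound}
|v_{li}(t)|\le2|W|/\lambda_\nu\le1/\eps\quad\text{on }G .
\end{equation}

\emph{Step 3: integration along circles.} Let $\varphi$ be a test function with $\|\varphi\|_\infty\le1$. By \eqref{cramer},
\begin{equation}\label{good}
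\E\,1_G\bigl[\varphi(f_\eps(X))-\varphi(f(X))\bigr]=\sum_{l,i}\int_0^\eps I_{li}(t)\,dt,
\end{equation}
where $I_{li}(t):=\E\,1_Gv_{li}(t)\langle\nabla\varphi(f_t(X)),f_t'(X)Y_{li}\rangle$.

Fix $l,i,t$, and write $\nu=\nu_i$ and $v=v_{li}(t)$. Let $X^\nu$ be the part of $X$ in the block $B_\nu$. Let $U_\theta$ be the rotation
$$
(X^\nu,Y_{li})\mapsto(X^\nu\cos\theta+Y_{li}\sin\theta,\ -X^\nu\sin\theta+Y_{li}\cos\theta)
$$
which fixes all other variables. It preserves the distribution of $(X,Y)$, so
$$
I_{li}(t)=\frac1{2\pi}\,\E\int_0^{2\pi}\bigl((1_Gv)\circ U_\theta\bigr)\,\frac{d}{d\theta}\bigl(\varphi(f_t)\circ U_\theta\bigr)\,d\theta .
$$
On an orbit of $U_\theta$, a polynomial in $(X,Y)$ becomes a trigonometric polynomial of no greater degree. Consequently, up to finitely many points, the part of the orbit lying in $G$ is a union of at most $C$ arcs on each of which $v$ is smooth and monotone. Integration by parts bounds the integral over one such arc by $4\sup|v|$, the supremum being taken over the arc.

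Both $\lambda_\nu$ and $\eta_\nu$ are constant on the orbit. So \eqref{vbound} gives
$$
|I_{li}(t)|\le C\,\E\Bigl[1_{\{\eta_\nu<1\}}\lambda_\nu^{-1}\max_\theta|W\circ U_\theta|\Bigr].
$$
The maximum of a nonnegative trigonometric polynomial of bounded degree is at most $C$ times its mean. Applying this to $|W\circ U_\theta|^2$, we get $\E_\nu\max_\theta|W\circ U_\theta|\le C\|Q\|_\nu$. By \eqref{balance},
$$
\eps|I_{li}(t)|\le C\,\E\min\bigl\{1,\eta_\nu^{1/(r_\nu+1)}\bigr\}.
$$
Together with \eqref{bad} and \eqref{good}, this proves the proposition.
\end{proof}

We now prove the theorem by eliminating the remaining variables one block at a time, in the spirit of the induction in \cite{Kos20}.

Dividing $f$ and $g$ by $b[f]$, we may assume that $b[f]=1$. Then
$$
a[f]^2\le\E\Delta_f(X)\le\E\prod_j|\nabla f_j(X)|^2\le C(k,d).
$$
The first inequality follows from the Cauchy--Binet formula, since a top-degree coefficient of a polynomial does not exceed its $L^2$ norm in modulus. Both assertions are therefore trivial for $\eps>1$. For $0<\eps\le1$ write $g=f+\eps h$, where $\|h\|\le1$.

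In case (i) we use singletons as blocks. In both cases $\Omega$ has degree at most $km=M$ in every block. In a block $B_\nu$ with $\nu\in\tau$ its degree is at most $M-1$, because one column of each determinant is differentiated in that block. Proposition \ref{P1} with $r_\nu=M-1$ shows that it suffices to estimate
\begin{equation}\label{start}
\E\,\Phi_0\bigl(\eps\|Q\|_\nu/\|\Omega\|_\nu\bigr),\qquad\nu\in\tau .
\end{equation}

In case (ii) we have $\sum_\tau\|\Omega_\tau\|^2=k!\,\E\Delta_f(X)$. So we can choose $\tau$ with $\|\Omega\|^2\ge N^{-k}\E\Delta_f(X)$. We integrate \eqref{start} over the other $N-1$ blocks in turn, using \eqref{herm} and Lemma \ref{L2} each time. The result is at most $C\Phi_{N-1}(\eps\|Q\|/\|\Omega\|)$, and (ii) follows from \eqref{Phi}.

In case (i), choose a minor $\Omega$ and a top-degree monomial $x^\alpha$ in it whose coefficient is $\pm a[f]$. We shall use the following consequence of Lemma \ref{L2}. Let $P$ be a scalar polynomial of degree at most $M$ in $x_i$, and let $\widehat P\not\equiv0$ be its coefficient at some power of $x_i$. Then $|\widehat P|\le C\|P\|_i$, since all norms on a finite-dimensional space are equivalent. Hence, for any vector polynomial $S$ of bounded degree,
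\begin{equation}\label{step}
\E\,\Phi_p\bigl(\eps|S|/|P|\bigr)\le C\,\E\,\Phi_{p'}\bigl(\eps|\widetilde S|/|\widehat P|\bigr),\qquad
p'=\begin{cases}p+1,&\deg_{x_i}P=M,\\ p,&\deg_{x_i}P<M,\end{cases}
\end{equation}
where $\widetilde S$ is given by \eqref{herm}.

Let $P$ be the coefficient of $x_\nu^{\alpha_\nu}$ in $\Omega$. Then \eqref{start} is at most $C\,\E\Phi_0(\eps|\widetilde Q|/|P|)$. Apply \eqref{step} successively to the variables $x_i$ with $i\ne\nu$ and $\alpha_i\ge1$, always passing to the coefficient of $x_i^{\alpha_i}$. The total degree of the denominator is initially at most $D$ and drops at every step. So there are at most $D$ steps, and the index $p$ increases in at most $D-M+1=k(d-1-m)+1$ of them.

Since $x^\alpha$ has top degree, the last denominator is the constant $a[f]$. The second assertion of Lemma \ref{L2} lets us integrate over all remaining variables at once without changing the index. This gives the bound $C\Phi_{D-M+1}(\eps\|Q\|/a[f])$ and proves (i). The bounds for $\omega$ follow by taking $g-f$ constant. \qed

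\section{Proof of Theorem \ref{T2}}

In this section and in Corollary \ref{C2}, constants may depend on the mapping $f$.

\subsection*{The upper bound}
Let $m\ge2$, so that $M\ge4$. Assume that $b[f]=1$, fix a nonzero minor $\Omega$, and apply Proposition \ref{P1} with singleton blocks and constant $h$. For $\nu\in\tau$, let $P$ be the leading coefficient of $\Omega$ as a polynomial in $x_\nu$.

If $\deg_{x_\nu}\Omega=M-1$, take $r_\nu=M-1$ and $p=0$. Otherwise take $r_\nu=M-2$ and $p=-1$. In both cases the $\nu$-th term in Proposition \ref{P1} is at most $C\,\E\Phi_p(\eps|\widetilde Q|/|P|)$, and
\begin{equation}\label{inv}
M(p+1)+\deg P\le D+1 .
\end{equation}
Now eliminate all the other variables by \eqref{step}, always passing to the leading coefficient. Whenever $p$ increases, the total degree drops by at least $M$, so \eqref{inv} is preserved. At the end $P$ is a nonzero constant and
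$$
p+1\le\Bigl\lfloor\frac{k(d-1)+1}{km}\Bigr\rfloor=\Bigl\lfloor\frac{d-1}m\Bigr\rfloor=q,
$$
where we used $k\ge2$. Thus $\omega(\varrho_f,\eps)\le C\Phi_{q-1}(\eps)$, which is (i).

\subsection*{A criterion for the lower bound}
The extremal mappings come from families of straight lines having contact of order $k$ with a curved hypersurface. Such a mapping puts a large mass in a thin layer around the hypersurface.

For a Borel function $\psi$ on $\R^{k-1}$ and $\ell>0$, consider the layer
$$
S_\ell:=\{z\in\R^k\colon-\ell<z_k-\psi(z_1,\ldots,z_{k-1})\le\ell\}.
$$
Let $e_1,\ldots,e_k$ be the standard basis and let $H:=\{z_k\le\psi+\ell\}$. For any random vector $V$,
\begin{equation}\label{layer}
\PP(V\in S_\ell)=\PP(V\in H)-\PP(V+2\ell e_k\in H)\le\TV(V,V+2\ell e_k).
\end{equation}

\begin{lemma}\label{L3}
Let $F\colon\R\times\R^{k-1}\to\R^k$ be a polynomial mapping such that $\partial_yF(0,y^0)$ has rank $k-1$. Let $R$ be smooth near $z^0:=F(0,y^0)$, with $\partial_kR(z^0)\ne0$. Suppose that, near $(0,y^0)$, the function $R(F(s,y))$ depends only on $s$ and has a zero of order exactly $k$ at $s=0$. Then, for every $q\ge1$, the mapping
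$$
f(x_1,\ldots,x_q,y):=F\bigl((x_1\cdots x_q)^m,y\bigr)
$$
is nondegenerate, and for a suitable $\psi$ and all small $\ell$
\begin{equation}\label{mass}
\PP(f(X)\in S_\ell)\ge c\,\Phi_{q-1}(\ell).
\end{equation}
In particular, $\omega(\varrho_f,\eps)\ge c'\Phi_{q-1}(\eps)$ for small $\eps$.
\end{lemma}

\begin{proof}
At $(s,y^0)$ with small $s>0$, the differential of $R$ annihilates the $k-1$ independent columns of $\partial_yF$, but not $\partial_sF$. So $F'$ is invertible there, and $f$ is nondegenerate.

Near $z^0$ the set $\{R=0\}$ is the graph of a function $\psi$, and $|z_k-\psi|\le C|R(z)|$. Extend $\psi$ by zero to $\R^{k-1}$. If $y$ lies in a fixed small neighbourhood of $y^0$ and $|x_1\cdots x_q|^{mk}\le c\ell$, then $f(x,y)\in S_\ell$. Now \eqref{mass} follows from the elementary bound $\PP(|X_1\cdots X_q|\le\delta)\ge c\,\delta\ln^{q-1}(1/\delta)$, $0<\delta<1$. The last assertion follows from \eqref{layer}.
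\end{proof}

\subsection*{Monomial hypersurfaces}
We need a weighted form of the Hobby--Rice theorem \cite{HR}, and follow the proof of Pinkus \cite{Pin}. For integer weights, the resulting identities are those of the Davenport--Zannier pairs attached to weighted chains (see \cite{PZ}).

\begin{lemma}\label{L4}
Let $w_1,\ldots,w_k>0$, $w_{k+1}:=0$, and $c_j:=(-1)^j(w_j+w_{j+1})$. Then there are points $0<t_1<\cdots<t_k=1$ such that
$$
\sum_{j=1}^kc_jt_j^i=0\quad(1\le i\le k-1),\qquad\sum_{j=1}^kc_jt_j^k\ne0 .
$$
\end{lemma}

\begin{proof}
For a unit vector $z\in\R^k$ put $t_0:=0$, $t_j:=z_1^2+\cdots+z_j^2$, and
$$
H_z:=\sum_{j=1}^kw_j\operatorname{sgn}(z_j)\,1_{(t_{j-1},t_j)}.
$$
The mapping $z\mapsto\bigl(\int_0^1H_z(t)t^{i-1}dt\bigr)_{1\le i\le k-1}$ is odd and continuous. By the Borsuk--Ulam theorem it vanishes at some $z$. This $H_z$ has at least $k-1$ changes of sign, since otherwise some polynomial of degree at most $k-2$ would have the same sign as $H_z$ almost everywhere. So all $z_j$ are nonzero and their signs alternate. Evaluating the integrals gives the $k-1$ equalities. The last sum is nonzero because the matrix $(t_j^i)_{1\le i,j\le k}$ is invertible.
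\end{proof}

Let $c=(c_j)$ and $(t_j)$ be as in the lemma. Suppose that the hyperplane $c^\perp$ has a basis $\alpha_1,\ldots,\alpha_{k-1}$ whose coordinates $\alpha_{ij}$ are nonnegative integers. Define
\begin{equation}\label{toric}
u_j(y):=\prod_{i=1}^{k-1}y_i^{\alpha_{ij}},\qquad F_j(s,y):=(1+t_js)\,u_j(y),\qquad R(z):=\sum_{j=1}^kc_j\ln z_j,
\end{equation}
and take $y^0=(1,\ldots,1)$. The columns of $\partial_yF(0,y^0)$ are the vectors $\alpha_i$. Moreover, $\sum_jc_j\ln u_j=0$ near $y^0$, so
$$
R(F(s,y))=\sum_{j=1}^kc_j\ln(1+t_js).
$$
By Lemma \ref{L4} this function has a zero of order exactly $k$ at the origin. Hence Lemma \ref{L3} applies. It remains to choose the weights so that the monomials $u_j$ have small degrees, however large $k$ is.

\emph{The case where $m\ge2$ does not divide $d-1$.} Take $w_1=\cdots=w_k=1$. Then $c_j=2(-1)^j$ for $j<k$, and $c_k=(-1)^k$. The vectors
$$
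e_i+e_{i+1}\quad(1\le i\le k-2),\qquad e_{k-1}+2e_k
$$
form a basis of $c^\perp$. It gives
$$
u=(y_1,\ y_1y_2,\ y_2y_3,\ \ldots,\ y_{k-2}y_{k-1},\ y_{k-1}^2),
$$
which means $u=(y_1,y_1^2)$ when $k=2$. The mapping $f$ of Lemma \ref{L3} has degree at most $m$ in each variable, and its total degree is $qm+2\le d$. Together with (i), this proves (ii) in the present case.

\emph{The case $m=1$, $k\ge6$.} Take $w_2=2$ and $w_j=1$ for the other $j\le k$. Then
$$
c_1=-3,\quad c_2=3,\quad c_j=2(-1)^j\ \ (3\le j\le k-1),\quad c_k=(-1)^k .
$$
Label $\{1,2\}=\{i',i''\}$ so that $c_{i'}=3c_k$ and $c_{i''}=-3c_k$. The following $k-1$ vectors are orthogonal to $c$:
\begin{gather*}
e_1+e_2,\qquad e_i+e_{i+1}\quad(3\le i\le k-2),\\
e_{i''}+e_{k-2}+e_k,\qquad e_{i'}+e_{k-3}+e_{k-1}+e_k .
\end{gather*}
If $z$ is orthogonal to all of them, then $z_{i''}=-z_{i'}$, $z_{i+1}=-z_i$ for $3\le i\le k-2$, and
$$
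z_k=z_{i'}-z_{k-2}=2z_{k-2}-z_{i'}.
$$
So $z$ is determined by $z_{k-2}$, and the listed vectors form a basis of $c^\perp$. Their coordinates are $0$ or $1$, and each $e_j$ occurs in at most three of them. Thus the $u_j$ are square-free monomials of degree at most $3$. Lemma \ref{L3} with $q=1$ proves (iii) for $k\ge6$.

For $k=2$ take $f=(x_1+x_2,\,x_1x_2)$ and $\psi(z_1)=z_1^2/4$. Since $f_2-\psi(f_1)=-(x_1-x_2)^2/4$, inequality \eqref{mass} holds with $q=1$. By \eqref{layer}, this completes the proof of (iii).

\subsection*{The case $k\le d$, $m\ge\min\{k,3\}$}
Using real and imaginary parts as coordinates, identify $\R^{k-1}$ with the space of $y\in\mathbb C^{k-1}$ such that $y_{k-j}=\overline{y_j}$ for all $j$. The product $\Pi(y):=y_1\cdots y_{k-1}$ is then real. Put $\zeta:=e^{2\pi i/k}$ and
$$
F_j(s,y):=y_j\bigl(\Pi(y)+(1-\zeta^j)s\bigr)\quad(j<k),\qquad F_k(s,y):=\Pi(y)+s .
$$
Since $F_{k-j}=\overline{F_j}$ for $1\le j<k$, the same identification makes $F$ a real polynomial mapping into $\R^k$. We have
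$$
F_1\cdots F_{k-1}=\prod_{j=0}^{k-1}(F_k-\zeta^js)=F_k^k-s^k .
$$
So $R(z):=z_k^k-z_1\cdots z_{k-1}$ satisfies $R(F(s,y))=s^k$. For $y^0=(1,\ldots,1)$ we get $\partial_kR(z^0)=k$. The rank condition holds because $y_j=F_j(0,y)/F_k(0,y)$ near $y^0$. Hence Lemma \ref{L3} applies.

The resulting mapping $f$ has degree $m$ in each $x_i$ and degree at most $\min\{k,3\}\le m$ in each real coordinate of $y$. Its total degree is $\max\{k,qm+1\}\le d$. This gives the remaining case of (ii). \qed

\section{Applications}\label{S5}

We now compare the total variation and Kantorovich--Rubinstein distances. For $p\ge0$ put
$$
\Psi_p(t):=t^{\frac1{M+1}}\bigl(1+|\ln t|\bigr)^{\frac{pM}{M+1}},\qquad\Psi_p(0):=0,
$$
where, as before, $M=km$.

\begin{corollary}\label{C1}
Let $a,b>0$, and let $f,g\in\mathcal P(k,m,d)$ satisfy $b[f],b[g]\le b$ and $a[f],a[g]\ge a$. Then, with $p=k(d-1-m)+1$,
$$
\TV(f(X),g(X))\le C(k,m,d,a,b)\,\Psi_p\bigl(\KR(f(X),g(X))\bigr).
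$$
If both mappings satisfy the block condition of Theorem {\rm\ref{T1}(ii)}, the assumption on $a[f]$ and $a[g]$ can be replaced by $\E\Delta_f(X),\E\Delta_g(X)\ge a$. In that case $p=N-1$, and the constant depends also on $N$.
\end{corollary}

\begin{proof}
We use the usual smoothing argument (see \cite{BKZ}). By Theorem \ref{T1} and \eqref{Phi}, both moduli of continuity are at most $C\Phi_p$. Let $Z$ be a standard Gaussian vector in $\R^k$, independent of $X$, and let $\eps\in(0,1]$. By \eqref{sub}, adding $\eps Z$ changes each of the two distributions by at most $C\Phi_p(\eps)$ in total variation. If $\|\varphi\|_\infty\le1$, the gradient of $z\mapsto\E\varphi(z+\eps Z)$ has norm at most $1/\eps$. Writing $\kappa:=\KR(f(X),g(X))$, we get
$$
\TV(f(X),g(X))\le C\Phi_p(\eps)+\kappa/\eps .
$$
For $0<\kappa\le1$ take $\eps=\bigl(\kappa(1+|\ln\kappa|)^{-p}\bigr)^{M/(M+1)}$. The other cases are trivial.
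\end{proof}

The extremal mappings show that the exponent $1/(km+1)$ cannot be increased.

\begin{corollary}\label{C2}
Let $f$ be one of the mappings constructed for Theorem {\rm\ref{T2}(ii)} or {\rm(iii)}. Put $V:=f(X)$ and $V_\eps:=f(X)+\eps Ze_k$, where $Z$ is a standard Gaussian variable independent of $X$. Then, for every $\theta>1/(km+1)$,
$$
\TV(V,V_\eps)\big/\KR(V,V_\eps)^\theta\to\infty,\qquad\eps\to0 .
$$
In case {\rm(ii)} one has, moreover, $\TV(V,V_\eps)\ge c\,\Psi_{q-1}(\KR(V,V_\eps))$ for small $\eps$.
\end{corollary}

The mapping that defines $V_\eps$ belongs to the same class as $f$, and its Jacobian minors include those of $f$. So these pairs satisfy the assumptions of Corollary \ref{C1} uniformly in $\eps\le1$.

\begin{proof}
Write $\omega(\eps)=\omega(\varrho_f,\eps)$ and let $\|\nabla\varphi\|_\infty\le1$. Since $\E Z=0$, inequality \eqref{sub} gives
\begin{align*}
\E[\varphi(V_\eps)-\varphi(V)]&=\eps\int_0^1\E\,Z\bigl[\partial_k\varphi(V+t\eps Ze_k)-\partial_k\varphi(V)\bigr]dt\\
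&\le\eps\,\E\bigl[|Z|(1+|Z|)\bigr]\omega(\eps).
\end{align*}
Thus
\begin{equation}\label{KRup}
\KR(V,V_\eps)\le2\eps\,\omega(\eps).
\end{equation}
The derivative of the density of $V_\eps$ along $e_k$ equals
$$
-\eps^{-1}\E\,Z\bigl[\varrho_f(\cdot-\eps Ze_k)-\varrho_f\bigr],
$$
so its $L^1$ norm is at most $2\omega(\eps)/\eps$. By \eqref{layer}, $\PP(V_\eps\in S_{\delta\eps})\le4\delta\,\omega(\eps)$ for $\delta\in(0,1)$. Therefore
\begin{equation}\label{TVlow}
\TV(V,V_\eps)\ge\PP(V\in S_{\delta\eps})-4\delta\,\omega(\eps).
\end{equation}

In case (ii), by \eqref{mass} and Theorem \ref{T2}(i), the right-hand side is at least $(c\delta^{1/M}-C\delta)\Phi_{q-1}(\eps)$. For a small fixed $\delta$ this is a positive multiple of $\Phi_{q-1}(\eps)$. On the other hand, \eqref{KRup} gives $\Psi_{q-1}(\KR(V,V_\eps))\le C\Phi_{q-1}(\eps)$ for small $\eps$. Both assertions follow.

In case (iii), Theorem \ref{T1} gives $\omega\le C\Phi_p$ for some $p$. Take $\delta=\eps^\sigma$ with $\sigma>0$. Then \eqref{mass} and \eqref{TVlow} give $\TV(V,V_\eps)\ge c\,\eps^{(1+\sigma)/M}$ for small $\eps$. Since $\sigma$ is arbitrary, comparison with \eqref{KRup} completes the proof.
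\end{proof}

\end{document}
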